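# Poisson representation approach to the asymptotics of U- and V-statistics under long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution of U- and V-statistics of any degree based on a linear long-memory sequence. The kernel only has to be square integrable against a polynomial weight. The innovations need moments and a square-integrable density, but no smoothness. Every non-constant kernel has an exact rate of convergence, given by an explicit rule, and the limit law always has a density. The limit is a polynomial in Hermite variables whose coefficients are Gaussian chaos variables. The proof rests on a representation of U-statistics through conditional expectations of multiple Poisson integrals, valid for any sequence with square-integrable predictive densities. It reduces the limit theory for all kernels to one variance bound and a limit theorem for partial sums, without mixing conditions.

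## 1. Introduction

For independent observations, the first-order asymptotics of U- and V-statistics have long been known in full. By the work of von Mises [24], Hoeffding [12], Rubin and Vitale [21] and Dynkin and Mandelbaum [8], the U-statistic of a non-constant square-integrable kernel converges at a rate $n^{l/2}$ to a non-degenerate element of the $l$th Wiener chaos. The integer $l$ can be read off from the kernel.

For long-memory sequences only parts of such a classification are available. Dehling and Taqqu [5, 6] treated functions of Gaussian sequences and kernels satisfying variation conditions. Lévy-Leduc et al. [17] and Dehling, Rooch and Wendler [4] added further classes of kernels of degree two in the Gaussian case. For linear processes and degree two, Hsing and Wu [13] split off polynomial forms, under regularity conditions on smoothed versions of the kernel, and proved a central limit theorem for the remainder; see also Ho and Hsing [11]. Their limit variance may vanish, and then the rate remains open. Beutner and Zähle [2] wrote V-statistics of degree two as continuous functions of the empirical process. They found that the rate can be a higher power of the rate of that process. Their method requires a kernel of locally bounded variation and a smooth innovation density, and its limits may vanish as well.

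In this article we give the classification for linear long-memory sequences. For a symmetric kernel $g$ of degree $m$, let

$$
U_n(g):=\frac1{(n)_m}\sum_{t_1,\dots,t_m\le n\ \text{distinct}}g(X_{t_1},\dots,X_{t_m}),\qquad V_n(g):=\frac1{n^m}\sum_{t_1,\dots,t_m\le n}g(X_{t_1},\dots,X_{t_m}), \tag{1}
$$

where $(n)_m:=n!/(n-m)!$. Put $\theta:=\int g\,dF^m$, with $F$ the marginal law. Let $X_t=\sum_ja_j\varepsilon_{t-j}$. For simplicity suppose here that $a_j\sim cj^{-\beta}$, $\frac12<\beta<1$, and that $1/(2\beta-1)$ is not an integer. Theorem 4.2 gives, for every non-constant $g$, explicit integers $k,l$ such that

$$
n^{k(\beta-1/2)+l/2}\,(U_n(g)-\theta)
$$

converges in distribution, and it shows that the limit has a density. The limit is a finite sum of products of Hermite variables and Gaussian chaos variables. The theorem also covers slowly varying factors, the boundary values of $\beta$, and V-statistics. To our knowledge, non-degeneracy in the Gaussian regime is new even for $m=1$.

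The difficulty is that a kernel which is merely square integrable cannot be paired with powers of the empirical process. To explain our approach, let $q_t$ be the conditional density of $X_t$ given the past, and put $G_n:=\sum_{t\le n}\xi_tq_t$ with independent standard exponential $\xi_t$. We show that, outside an event of small probability,

$$
(n)_mU_n(g)=\sum_{c=0}^m\binom mc\Big\langle\,\mathbb E[I_c^\eta(g)\mid\mathcal G],\ (G_n\wedge A)^{\otimes(m-c)}\Big\rangle. \tag{2}
$$

Here $A$ is a large multiple of $n$, and $\mathcal G$ contains the data and the $\xi_t$. The symbol $I_c^\eta$ denotes the $c$-fold Wiener–Itô integral, in the first $c$ variables, with respect to a Poisson process $\eta$. The first entry of each scalar product is controlled by the Poisson isometry, whatever the dependence. The second entry is built from an ordinary partial sum in a Hilbert space. So the representation is continuous in the $L^2$-norm of the kernel.

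The function $G_n$ is the soft local time of Popov and Teixeira [19], and our coupling is a version of theirs; see [3] for its use in comparing Markov chains with independent samples. Poissonization of U-statistics goes back to [8], and separating a martingale from a smoother predictable part is the method of Wu [25]. What we add is the representation (2), the uniform bound that follows from it, and the classification. The bound is also useful under weak dependence, where results usually rest on mixing rates, on regularity of the kernel or on summable expansions; see Leucht [16] and Denker and Gordin [7].

Section 2 introduces the scale and the leading terms of a kernel. Section 3 proves (2) and a limit theorem for general stationary sequences. Section 4 treats linear long-memory sequences. It ends with examples, one of which shows that the assumption of an innovation density cannot simply be dropped.

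## 2. The notions of scale and leading term

Let $\nu$ be a finite measure on a standard Borel space $S$, and let $H:=L^2(\nu)$. We identify $H^{\otimes m}$ with $L^2(\nu^m)$ and write $H^{\odot m}$ for its symmetric part. Suppose that $F$ has a bounded $\nu$-density $f_0$.

Fix $p\in\mathbb N_0$, linearly independent $f_1,\dots,f_p\in H$ with $\int f_k\,d\nu=0$, and numbers $r_{n,k}\to0$ with $\sqrt n\,r_{n,k}\to\infty$. The $f_k$ will be the directions in which the empirical measure fluctuates by more than $n^{-1/2}$, and $r_{n,k}$ will be the size of these fluctuations. Put

$$
H_*:=\{f_0,\dots,f_p\}^\perp.
$$

Let $g\in H^{\odot m}$ be non-constant, that is, not $\nu^m$-a.e. constant. Let $\alpha\in\mathbb N_0^p$ and $l\in\mathbb N_0$ satisfy $|\alpha|+l\le m$. Define $g_{\alpha,l}\in H^{\odot l}$ by integrating $g-\theta$ against $f_k\nu$ in $\alpha_k$ variables, for $k=1,\dots,p$, and against $F$ in $m-|\alpha|-l$ further variables. Put

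$$
s_n(\alpha,l):=n^{-l/2}\prod_kr_{n,k}^{\alpha_k},\qquad \mathcal J:=\{(\alpha,l):g_{\alpha,l}\ne0\},\qquad s_n:=\max_{\mathcal J}s_n(\alpha,l). \tag{3}
$$

The set $\mathcal J$ contains $(0,m)$ but not $(0,0)$. We call $s_n$ the *scale* of $g$.

A sequence of sample sizes is *regular* if $s_n(\alpha,l)/s_n$ has a limit $w_{\alpha,l}$ along it for every $(\alpha,l)\in\mathcal J$. Every sequence has a regular subsequence. A pair with $w_{\alpha,l}>0$ is called *leading*, and at least one pair is leading. Table 1 anticipates the outcome in the simplest long-memory case.

**Table 1.** Degree $m=2$ and $\beta>3/4$, so that $p=1$, with $r_n=n^{1/2-\beta}\ell(n)$. The first non-zero coefficient decides. The notation for the limits is that of Theorem 4.2.

| Coefficient | Scale | Limit |
|---|---|---|
| $g_{1,0}$ | $r_n$ | $2g_{1,0}Z_1$ |
| $g_{0,1}$ | $n^{-1/2}$ | $2B(g_{0,1})$ |
| $g_{2,0}$ | $r_n^2$ | $g_{2,0}Z_1^2$ |
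| $g_{1,1}$ | $r_nn^{-1/2}$ | $2Z_1B(g_{1,1})$ |
| $g_{0,2}$ | $n^{-1}$ | $J_2(g_{0,2})$ |

Choose $e_0:=1$ and $e_1,\dots,e_p\in H$ with $\langle e_j,f_k\rangle=\delta_{jk}$ for $0\le j,k\le p$. Then $\pi h:=h-\sum_{k=0}^p\langle h,f_k\rangle e_k$ is a bounded projection onto $H_*$. Write

$$
e^{\otimes\alpha}:=e_1^{\otimes\alpha_1}\otimes\dots\otimes e_p^{\otimes\alpha_p},\qquad C_{\alpha,l}:=\frac{m!}{\alpha!\,l!\,(m-|\alpha|-l)!}.
$$

We use definition (1) for non-symmetric kernels too.

**Lemma 2.1.** *(i) If $(\alpha,l)$ is leading, then $g_{\alpha,l}\in H_*^{\odot l}$.*

*(ii) If the law of any $m$ distinct observations is absolutely continuous with respect to $\nu^m$, then almost surely*

$$
U_n(g)-\theta=\sum_{(\alpha,l)\in\mathcal J}C_{\alpha,l}\,U_n\big(e^{\otimes\alpha}\otimes\pi^{\otimes l}g_{\alpha,l}\big). \tag{4}
$$

*Proof.* (i) Integrating one variable of $g_{\alpha,l}$ against $f_k\nu$ gives another coefficient. Its scale is larger by the factor $\sqrt n\,r_{n,k}$, or by $\sqrt n$ if $k=0$. These factors tend to infinity, so that coefficient vanishes.

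(ii) Apply the $m$th tensor power of $\mathrm{id}=\sum_k\langle\cdot,f_k\rangle e_k+\pi$ to $g-\theta$ and collect terms by symmetry. A factor $e_0=1$ does not change a U-statistic. ∎

## 3. Representation (2): Conditions, limit theorems, and an example

### 3.1. Conditions for the representation (2)

No stationarity is needed in this subsection.

**Assumption 3.1.** The sequence $(X_t)_{t\ge1}$ is adapted to a filtration $(\mathcal F_t)_{t\ge0}$. Given $\mathcal F_{t-1}$, the variable $X_t$ has a jointly measurable $\nu$-density $q_t$, and $q_t\in H$ almost surely.

Under this assumption any $k$ distinct observations have a density with respect to $\nu^k$. Hence the sums below do not depend on the version of the kernel. For fixed $n$, they are continuous in probability as functions of the kernel.

Let $N=\sum_i\delta_{x_i}$ be a finite point measure and let $\rho\in H$. Define

$$
I_m(g;N,\rho):=\sum_{D\subset\{1,\dots,m\}}(-1)^{m-|D|}\sum_{(i_a)_{a\in D}\text{ distinct}}\int g\big((x_{i_a})_{a\in D},(y_a)_{a\notin D}\big)\prod_{a\notin D}\rho(y_a)\,\nu(dy_a).
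$$

This is unchanged if $g$ is symmetrized. With $N_n:=\sum_{t\le n}\delta_{X_t}$ we have $I_m(g;N_n,0)=(n)_mU_n(g)$. Directly from the definition,

$$
\sum_{m\ge0}\frac{z^m}{m!}I_m(h^{\otimes m};N,\rho)=e^{-z\langle h,\rho\rangle}\prod_i(1+zh(x_i)), \tag{5}
$$

$$
I_m(g;N,\rho)=\sum_{D\subset\{1,\dots,m\}}I_{|D|}(g^D;N,\rho'), \tag{6}
$$

where $g^D$ is obtained by integrating the variables outside $D$ against $(\rho'-\rho)\nu$.

If $\eta$ is a Poisson process with intensity $A\nu$, then $I_c^\eta(u):=I_c(u;\eta,A)$ is its multiple Wiener–Itô integral. It satisfies $\mathbb EI_c^\eta(u)^2=c!A^c\|u\|^2$ for $u\in H^{\odot c}$; see [15, Chapter 12]. Applied to the first $c$ variables of $g\in H^{\odot m}$, it gives a random element of $H^{\otimes(m-c)}$ with the same isometry.

Let $\xi_1,\xi_2,\dots$ be independent standard exponential variables, independent of the original probability space. Let $\mathcal G$ be generated by that space and the $\xi_t$. For fixed $n$ and $A>0$, put

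$$
G_t:=\sum_{s\le t}\xi_sq_s,\qquad\Lambda:=G_n\wedge A,\qquad N^A:=\sum_{t\le n}\mathbb 1_{\{G_t(X_t)\le A\}}\delta_{X_t}.
$$

**Theorem 3.2.** *Under Assumption 3.1, an extension of the probability space carries a Poisson process $\eta$ with intensity $A\nu$ such that the following holds. For every $g\in H^{\odot m}$ and every random $\rho\in H$, almost surely on $\{N^A=N_n\}$,*

$$
I_m(g;N_n,\rho)=\sum_{c=0}^m\binom mc\big\langle\mathbb E[I_c^\eta(g)\mid\mathcal G],(\Lambda-\rho)^{\otimes(m-c)}\big\rangle. \tag{7}
$$

*Moreover, with $\Delta:=\int(G_n-A)_+\,d\nu$,*

$$
\mathbb P[N^A\ne N_n]\le2\,\mathbb E[\Delta\wedge1]. \tag{8}
$$

The choice $\rho=0$ gives (2).

*Proof.* Let $\psi:S\times[0,\infty)\to\mathbb R$ be bounded and measurable with $\inf\psi>-1$. We claim that

$$
\mathbb E\Big[\prod_{t\le n}\big(1+\psi(X_t,G_t(X_t))\big)\exp\Big(-\int\!\!\int_0^{G_n(x)}\psi(x,v)\,dv\,\nu(dx)\Big)\Big]=1. \tag{9}
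$$

Put $b_t(s):=\int\psi(x,G_{t-1}(x)+sq_t(x))\,q_t(x)\,\nu(dx)$. The double integral in (9) equals $\sum_t\int_0^{\xi_t}b_t(s)\,ds$, so the integrand is a product of $n$ factors. Given $\mathcal F_{t-1}$ and $\xi_1,\dots,\xi_{t-1}$, the $t$th factor has mean

$$
\int_0^\infty(1+b_t(s))\exp\Big(-\int_0^s(1+b_t(v))\,dv\Big)\,ds=1.
$$

This proves (9).

Given $\mathcal G$, let $\eta'$ be a Poisson process with intensity $(A-\Lambda)\nu$. Put $\eta:=N^A+\eta'$. For $\|h\|_\infty<1$, the generating functional of $\eta'$ gives

$$
\mathbb E\Big[e^{-A\int h\,d\nu}\prod_{x\in\eta}(1+h(x))\,\Big|\,\mathcal G\Big]=e^{-\langle h,\Lambda\rangle}\prod_{x\in N^A}(1+h(x)).
$$

By (9) with $\psi(x,v)=h(x)\mathbb 1_{\{v\le A\}}$, the right-hand side has mean one. Hence $\eta$ is a Poisson process with intensity $A\nu$.

Replace $h$ by $zh$ and compare coefficients using (5). This is allowed because $\eta(S)$ has exponential moments. We obtain

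$$
\mathbb E[I_c^\eta(u)\mid\mathcal G]=I_c(u;N^A,\Lambda)
$$

for $u=h^{\otimes c}$ with $h$ bounded. Such kernels span a dense subspace of $H^{\odot c}$, and both sides are continuous in probability. So the identity holds for all $u\in H^{\odot c}$, and coordinatewise for Hilbert space valued kernels. Now (7) follows from (6) with $\rho'=\Lambda$.

Finally, let $M$ be the number of points deleted from $N_n$. With $\psi=\mathbb 1_{\{v>A\}}$, identity (9) reads $\mathbb E[2^Me^{-\Delta}]=1$. Therefore

$$
\mathbb P[M\ge1]\le\mathbb E[(2^M-1)e^{-\Delta}]+\mathbb E[1-e^{-\Delta}]=2\,\mathbb E[1-e^{-\Delta}],
$$

which gives (8). ∎

For random elements $\rho_n$ of $H$ and a constant $K>0$, put

$$
Q_n^2:=\frac1n\Big\|\sum_{t\le n}(q_t-\rho_n)\Big\|^2+\frac1n\sum_{t\le n}\|q_t\|^2+n\|(\rho_n-K)_+\|^2. \tag{10}
$$

The function $\rho_n$ may depend on the whole sequence.

**Theorem 3.3.** *Suppose that Assumption 3.1 holds and that $(Q_n)$ is bounded in probability. Then, for every $m$, the family*

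$$
\big\{n^{-m/2}I_m(g;N_n,n\rho_n):\ n\ge1,\ g\in H^{\otimes m},\ \|g\|\le1\big\}
$$

*is bounded in probability.*

*Proof.* Put $R_n:=n^{-1/2}|G_n-n\rho_n|+\sqrt n\,(\rho_n-K)_+$. Integrating over the $\xi_t$ only, $\|\sum_t(\xi_t-1)q_t\|^2$ has mean $\sum_t\|q_t\|^2$. Hence $\|R_n\|$ is bounded in probability.

Take $A=an$ with $a\ge2K$. Since $G_n\le nK+\sqrt nR_n$,

$$
(G_n-A)_+\le(\sqrt nR_n-an/2)_+\le\min\{\sqrt nR_n,\ R_n^2/(2a)\}.
$$

Thus $\Delta\le\|R_n\|^2/(2a)$ and $\|\Lambda-n\rho_n\|\le2\sqrt n\,\|R_n\|$. By (8), the probability of $\{N^A\ne N_n\}$ is small for large $a$, uniformly in $n$.

We may assume that $g$ is symmetric. On $\{N^A=N_n\}$, formula (7) gives

$$
n^{-m/2}|I_m(g;N_n,n\rho_n)|\le\sum_c\binom mc\,n^{-c/2}\big\|\mathbb E[I_c^\eta(g)\mid\mathcal G]\big\|\,(2\|R_n\|)^{m-c}.
$$

By Jensen's inequality and the isometry, $n^{-c/2}\|\mathbb E[I_c^\eta(g)\mid\mathcal G]\|$ has second moment at most $c!\,a^c$. ∎

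### 3.2. Weak limit theorems

We return to the setting of Section 2 and write $S_n(h):=\sum_{t\le n}h(X_t)$.

**Assumption 3.4.**

(a) The sequence $(X_t)$ is stationary and ergodic with marginal law $F$, and satisfies Assumption 3.1.

(b) There are random variables $Z_{n,k}$ and a constant $K$ such that $(Q_n)$ is bounded in probability for $\rho_n:=f_0+\sum_{k=1}^pr_{n,k}Z_{n,k}f_k$.

(c) For a dense subspace $H_0$ of $H_*$, the family $(Z_{n,1},\dots,Z_{n,p},\,n^{-1/2}S_n(h):h\in H_0)$ converges in finite-dimensional distributions to a family $(Z_1,\dots,Z_p,\,B(h):h\in H_0)$.

Define the Hermite polynomials by $\sum_lz^l\mathrm{He}_l(x;v)/l!=e^{zx-vz^2/2}$.

**Theorem 3.5.** *Under Assumption 3.4 there are unique linear maps $J_l$ on $H_*^{\odot l}$, continuous in probability, with $J_0(u)=u$ and*

$$
J_l(h^{\otimes l})=\mathrm{He}_l\Big(B(h);\int h^2\,dF\Big),\qquad h\in H_0.
$$

*For every non-constant $g\in H^{\odot m}$, along every regular sequence,*

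$$
\frac{U_n(g)-\theta}{s_n}\ \xrightarrow{\ d\ }\ T:=\sum_{(\alpha,l)\text{ leading}}w_{\alpha,l}\,C_{\alpha,l}\,Z_1^{\alpha_1}\cdots Z_p^{\alpha_p}\,J_l(g_{\alpha,l}). \tag{11}
$$

*The convergence holds jointly for finitely many kernels.*

*Proof.* For $u\in H_*^{\odot l}$ put $J_{n,l}(u):=n^{-l/2}I_l(u;N_n,0)$. Since $\rho_n\perp H_*$, we also have $J_{n,l}(u)=n^{-l/2}I_l(u;N_n,n\rho_n)$. By Theorem 3.3, these variables are bounded in probability uniformly in $n$ and $\|u\|\le1$.

Let $h\in H_0$. By (5) and Newton's identities, $J_{n,l}(h^{\otimes l})$ is a fixed polynomial in the power sums $n^{-k/2}S_n(h^k)$. The second power sum tends to $\int h^2dF$ by the ergodic theorem. The higher ones tend to zero in probability, because $n^{-1/2}\max_{t\le n}|h(X_t)|$ does. As in [21], it follows that

$$
J_{n,l}(h^{\otimes l})=\mathrm{He}_l\Big(n^{-1/2}S_n(h);\int h^2dF\Big)+o_{\mathbb P}(1).
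$$

Hence the $Z_{n,k}$ and $J_{n,l}(u)$ converge jointly for $u$ in the span of these powers, which is dense in $H_*^{\odot l}$. The uniform bound passes to the limit, so $J_l$ extends continuously. By the same bound, the joint convergence extends to all $u\in H_*^{\odot l}$.

Now apply (6) to $e^{\otimes\alpha}\otimes u$, with $\rho=0$ and $\rho'=n\rho_n$. The variables of $u$ integrate to zero against $\rho_n$, and $\langle e_k,\rho_n\rangle=r_{n,k}Z_{n,k}$. In multi-index notation,

$$
(n)_{|\alpha|+l}\,U_n(e^{\otimes\alpha}\otimes u)=\sum_{\kappa\le\alpha}\binom\alpha\kappa\prod_k(nr_{n,k}Z_{n,k})^{\alpha_k-\kappa_k}\;I_{|\kappa|+l}(e^{\otimes\kappa}\otimes u;N_n,n\rho_n).
$$

Divide by $n^{|\alpha|+l}s_n(\alpha,l)$. By Theorem 3.3, the term with index $\kappa$ is $O_{\mathbb P}(\prod_k(\sqrt n\,r_{n,k})^{-\kappa_k})$. Only $\kappa=0$ survives, so

$$
\frac{U_n(e^{\otimes\alpha}\otimes u)}{s_n(\alpha,l)}=Z_{n,1}^{\alpha_1}\cdots Z_{n,p}^{\alpha_p}\,J_{n,l}(u)+o_{\mathbb P}(1).
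$$

Inserting this in (4) and using Lemma 2.1(i) proves (11). ∎

**Remark 3.6 (V-statistics).** Suppose that every kernel obtained from $g$ by identifying some arguments is square integrable for the corresponding power of $\nu$. Sorting the index tuples in (1) by their coincidences gives

$$
V_n(g)=\sum_{j=0}^{m-1}n^{-j}U_n(g^{[j]}),
$$

where $g^{[0]}=g$ and the $g^{[j]}\in H^{\odot m}$ do not depend on $n$. Put $\theta_n:=\sum_jn^{-j}\int g^{[j]}dF^m=\theta+O(1/n)$.

Then (11) holds for $V_n(g)-\theta_n$, with the same proof. One replaces the pairs $(\alpha,l)$ by triples $(j,\alpha,l)$, with coefficients $g^{[j]}_{\alpha,l}$ and scales $n^{-j}s_n(\alpha,l)$. In particular, $U_n(g)-\theta$ and $V_n(g)-\theta$ have the same limit whenever $ns_n\to\infty$.

**Example 3.7 (Markov chains).** Let $(X_t)_{t\ge0}$ be a stationary ergodic Markov chain with a transition density $k\in L^2(F^2)$ relative to $F$. Take $\nu=F$ and $p=0$.

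The transition operator $P$ is compact, so $I-P$ is invertible on $H_*$ by ergodicity. Writing $h=u-Pu$ makes $S_n(h)$ a martingale up to boundary terms. This gives (c), and also $\mathbb ES_n(h)^2\le Cn\|h\|^2$. Applying this bound to $h=k(\cdot,y)-1$ and integrating over $y$ gives (b). Thus Theorem 3.5 holds in every degree under Hoeffding's condition $g\in L^2(F^m)$ alone.

## 4. The use of the representation (2) for linear long-memory sequences

### 4.1. The classification

Let $X_t:=\sum_{j\ge0}a_j\varepsilon_{t-j}$, where the $\varepsilon_t$ are i.i.d. with mean zero and variance one. Let $\mathcal F_t:=\sigma(\varepsilon_s:s\le t)$.

**Assumption 4.1.** For some $\lambda>\frac12$:

(a) $a_0=1$ and $a_j=j^{-\beta}\ell(j)$ for $j\ge1$, where $\beta\in(\frac12,1)$ and $\ell$ is eventually positive and slowly varying.

(b) $\mathbb E|\varepsilon_0|^{4+2\lambda}<\infty$.

(c) $\varepsilon_0$ has a density $f_\varepsilon$ with $\int f_\varepsilon(x)^2(1+|x|)^{2\lambda}dx<\infty$.

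We take $\nu(dx):=(1+|x|)^{-2\lambda}dx$. Write $\partial:=-d/dx$. The Lebesgue density $f$ of $X_0$ is smooth by Lemma 4.4 below. The directions $f_k$ are defined by $f_k\,d\nu=\partial^kf\,dx$. Thus

$$
\langle h,f_k\rangle=\frac{d^k}{dy^k}\,\mathbb Eh(X_0+y)\Big|_{y=0},
$$

which is the usual $k$th Appell coefficient of $h$.

The covariances satisfy $\gamma(t):=\mathbb EX_0X_t\sim c_\beta t^{1-2\beta}\ell(t)^2$ with $c_\beta>0$. Let $p\ge1$ be the largest integer with $\sum_t\gamma(t)^p=\infty$. For $k(2\beta-1)<1$, put

$$
r_{n,k}:=\big(n^{1/2-\beta}\ell(n)\big)^k,\qquad Z_k:=\int_{u_1<\dots<u_k}\int_0^1\prod_{i=1}^k(v-u_i)_+^{-\beta}\,dv\;W(du_1)\cdots W(du_k),
$$

with one white noise $W$ for all $k$. This covers all $k\le p$ except in the *critical case* $p(2\beta-1)=1$. In that case put

$$
r_{n,p}^2:=\frac2{p!\,n}\sum_{t=1}^n\gamma(t)^p,
$$

and let $Z_p$ be standard normal and independent of $W$ and of the process $B$ below.

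**Theorem 4.2.** *Suppose that Assumption 4.1 holds.*

*(i) For $h,h'\in H_*$ the limits*

$$
\Gamma(h,h'):=\lim_n\frac1n\mathbb E[S_n(h)S_n(h')],\qquad\varkappa(h):=\lim_n\frac1n\mathbb E\Big[S_n(h)\sum_{t\le n}\varepsilon_t\Big]
$$

*exist, and $\Gamma(h,h)>0$ for every $h\ne0$.*

*(ii) Let $B$ be the centered Gaussian process on $H_*$ with covariance $\Gamma$, jointly Gaussian with $W$, such that $\mathbb E[B(h)W(I)]=\varkappa(h)\,|I\cap[0,1]|$. Then (11) holds for every $m\ge1$ and every non-constant symmetric $g\in L^2(\nu^m)$.*

*(iii) The limit $T$ in (11) always has a Lebesgue density.*

*(iv) Assertions (ii) and (iii) also hold for $V_n(g)-\theta_n$, in the form and under the condition of Remark 3.6.*

**Remark 4.3.** (i) The full sequence of sample sizes is regular if $\ell$ has a finite positive limit, as for ARFIMA processes, or if $\beta$ is irrational. Otherwise two scales with the same exponent may have an oscillating ratio. In every case $s_n$ is the exact order of $U_n(g)-\theta$.

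(ii) Given (b), condition (c) holds for every bounded density. So a bounded density and a moment of order greater than five suffice for all bounded measurable kernels. If all moments exist, every measurable kernel of polynomial growth is covered. For a given $\lambda$, the admissible growth in each variable is half a power less than in [2].

(iii) Every scale $s_n(\alpha,l)$ with $0<|\alpha|+l\le m$ occurs. To see this, symmetrize $e^{\otimes\alpha}\otimes h^{\otimes l}\otimes1^{\otimes(m-|\alpha|-l)}$ with $0\ne h\in H_*$.

### 4.2. Expansion of the predictive densities

In the proofs we use Lebesgue densities. They correspond isometrically to $\nu$-densities if we use the Hilbert space $\mathbb L$ with norm

$$
\|q\|_\lambda^2:=\int q(x)^2(1+|x|)^{2\lambda}dx.
$$

The translation $\tau_yq:=q(\cdot-y)$ has norm at most $(1+|y|)^\lambda$ on $\mathbb L$. The Fourier transform $\hat q(u):=\int e^{iux}q(x)\,dx$ identifies $\mathbb L$ with the Sobolev space of order $\lambda$.

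Put $d:=\lceil2\lambda\rceil$. The norm $\|q\|_\lambda$ is controlled by the $L^2$-norms of the derivatives of $\hat q$ of orders $0,\dots,d$. A Fourier multiplier has operator norm controlled by the suprema of its derivatives of these orders. Let $\varphi$ be the characteristic function of $\varepsilon_0$, and fix $b\in(1,1/\beta)$.

**Lemma 4.4.** *There is $c>0$ such that, for finite $J\subset\mathbb N_0$, $1\le j\le\infty$ and $0\le r\le d$,*

$$
\Big|\frac{d^r}{du^r}\prod_{i<j,\ i\notin J}\varphi(a_iu)\Big|\le C\exp\big(-c\min\{j,|u|^b\}\big),
$$

*where $C$ depends on $J$ only through its cardinality. In particular, $f$ is smooth, every $\partial^kf$ lies in $\mathbb L$, and every $f_k$ is bounded.*

*Proof.* Group the factors by the residue of $i$ modulo $d+1$. Each group is the characteristic function of a variable whose $d$th moment is bounded uniformly, by Rosenthal's inequality. So its derivatives up to order $d$ are bounded. In each term of Leibniz's formula, at least one group is not differentiated.

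Since $a_i\ge i^{-1/b}$ for large $i$, every group contains at least $\min\{j,|u|^b\}/(d+1)-C'$ indices with $|a_iu|\ge1$. As $\varepsilon_0$ has a density, $\sup_{|v|\ge1}|\varphi(v)|<1$. This proves the bound. The last assertion follows by Fourier inversion with $j=\infty$. ∎

Let $\bar p:=\lfloor1/(2\beta-1)\rfloor$. Then $\bar p=p$, except that $\bar p=p+1$ if $\bar p(2\beta-1)=1$ and $\sum_t\gamma(t)^{\bar p}<\infty$. Put $X_t^{(0)}:=1$ and

$$
X_t^{(k)}:=\sum_{0\le j_1<\dots<j_k}\prod_{i=1}^ka_{j_i}\varepsilon_{t-j_i},\qquad q_t:=\tau_{X_t-\varepsilon_t}f_\varepsilon,\qquad\Xi_t:=q_t-\sum_{k=0}^{\bar p}X_t^{(k)}\partial^kf.
$$

Write $\mathcal P_t:=\mathbb E[\cdot\mid\mathcal F_t]-\mathbb E[\cdot\mid\mathcal F_{t-1}]$, and let $\|\cdot\|_2$ be the $L^2(\mathbb P)$-norm of real or $\mathbb L$-valued variables.

The next proof is the telescoping argument of Ho and Hsing [10] and Wu [25], carried out in $\mathbb L$. A frequency cut-off replaces their smoothness assumptions.

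**Lemma 4.5.** *We have $\sum_{j\ge0}\|\mathcal P_{-j}\Xi_0\|_2<\infty$.*

*Proof.* Put $\zeta_i:=a_i\varepsilon_{-i}$ and $V_j:=\sum_{i\ge j}\zeta_i$. Let $E_{k,j}$ be the $k$th elementary symmetric function of $(\zeta_i)_{i\ge j}$. Let $\mu_j$ be the density of $\sum_{i<j}\zeta_i$, with $\mu_\infty=f$. For $j\ge1$,

$$
\mathbb E[\Xi_0\mid\mathcal F_{-j}]=\tau_{V_j}\mu_j-\sum_{k=0}^{\bar p}E_{k,j}\,\partial^kf.
$$

Choose an even smooth function $\chi$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\chi_j$ be the Fourier multiplier $\chi(u/j)$.

We have $\hat\mu_j(u)=\varphi(u)\prod_{1\le i<j}\varphi(a_iu)$ and $f_\varepsilon\in\mathbb L$. Hence Lemma 4.4 gives $\|(1-\chi_j)\mu_j\|_\lambda\le Ce^{-cj}$. The same bound holds with $\mu_{j+1}$ or $\partial^kf$ in place of $\mu_j$. So $\|(1-\chi_j)\mathcal P_{-j}\Xi_0\|_2\le Ce^{-cj}$, which is summable.

Fix $j$ and put $\tilde\mu_i:=\chi_j\mu_i$ for $j\le i\le\infty$. By Lemma 4.4, $\|\partial^r\tilde\mu_i\|_\lambda\le C_r$ for every $r$, uniformly in $i$ and $j$. Define

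$$
R_i^{r,s}:=\tau_{V_i}\partial^r\tilde\mu_i-\sum_{k=0}^{s-1}E_{k,i}\,\partial^{r+k}\tilde\mu_\infty.
$$

For $s\ge1$ this is a centered reverse martingale in $i$, so it tends to zero in $L^2$. Since $E_{k,i}=E_{k,i+1}+\zeta_iE_{k-1,i+1}$, its increments are

$$
R_i^{r,s}-R_{i+1}^{r,s}=\zeta_iR_{i+1}^{r+1,s-1}+\tau_{V_{i+1}}\partial^r\big(\tau_{\zeta_i}\tilde\mu_i-\tilde\mu_{i+1}-\zeta_i\partial\tilde\mu_{i+1}\big). \tag{12}
$$

Taylor's formula gives $\|\tau_yq-q-y\partial q\|_\lambda\le y^2(1+|y|)^\lambda\|\partial^2q\|_\lambda$. As $\tilde\mu_{i+1}=\mathbb E\tau_{\zeta_i}\tilde\mu_i$, each derivative of $\tilde\mu_{i+1}-\tilde\mu_i$ has norm $O(a_i^2)$. By Assumption 4.1(b), the last term in (12) therefore has $L^2$-norm $O(a_i^2)$.

Put $A_i:=\sum_{k\ge i}a_k^2$ and $A_i':=\sum_{k\ge i}a_k^4$. The norms $\|R_i^{r,0}\|_2$ are bounded. By (12), orthogonality of the increments and induction on $s$,

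$$
\|R_i^{r,s}\|_2^2\le C_{r,s}(A_i^s+A_i').
$$

Applying (12) once more, with $i=j$, $r=0$ and $s=\bar p+1$, we get

$$
\|\chi_j\mathcal P_{-j}\Xi_0\|_2\le C\big(|a_j|A_j^{\bar p/2}+|a_j|(A_j')^{1/2}+a_j^2\big).
$$

The three terms are regularly varying with indices $-\frac12-(\bar p+1)(\beta-\frac12)$, $\frac12-3\beta$ and $-2\beta$. All three indices are less than $-1$. ∎

Put $Y_{n,k}:=\sum_{t\le n}X_t^{(k)}$ and $Z_{n,k}:=Y_{n,k}/(nr_{n,k})$. The marginal limits of the $Z_{n,k}$ are known; see Surgailis [23], and Bai and Taqqu [1] for critical limits. We need them jointly with the Gaussian part.

**Lemma 4.6.** *The limits $\Gamma$ and $\varkappa$ exist, and $\Gamma(h,h)\le C\|h\|^2$. Assumption 3.4 holds with $H_0=H_*$ and with the variables $Z_k$ and $B(h)$ of Theorem 4.2.*

*Proof.* *Step 1: conditions (a) and (b).* Condition (a) is immediate. The $f_k$ are linearly independent by Fourier transformation, and they have integral zero for $k\ge1$.

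Put $\bar\gamma(t):=\sum_j|a_ja_{j+|t|}|\sim\gamma(t)$. The covariance of $X_0^{(k)}$ and $X_t^{(k)}$ is the $k$th elementary symmetric function of $(a_ja_{j+t})_j$. It is bounded by $\bar\gamma(t)^k$ and asymptotic to $\gamma(t)^k/k!$. Thus $Z_{n,k}$ is bounded in $L^2$ for $k\le p$, and $\|Y_{n,k}\|_2=O(\sqrt n)$ for $k>p$.

Every centered stationary causal sequence $(y_t)$ in a Hilbert space satisfies Hannan's bound [9],

$$
\Big\|\sum_{t\le n}y_t\Big\|_2\le\sqrt n\sum_{j\ge0}\|\mathcal P_{-j}y_0\|_2. \tag{13}
$$

Indeed, for fixed $j$ the variables $\mathcal P_{t-j}y_t$ are martingale differences.

Now $\sum_t(q_t-\rho_n)$ equals $\sum_t\Xi_t$, plus $Y_{n,\bar p}\,\partial^{\bar p}f$ if $\bar p>p$. So it is $O(\sqrt n)$ in $L^2$ by Lemma 4.5. Also $\mathbb E\|q_t\|_\lambda^2<\infty$. Finally, the $\nu$-density $\rho_n$ tends to $f_0$ uniformly, in probability. This proves (b) with $K=\|f_0\|_\infty+1$.

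*Step 2: finitely dependent approximation.* Let $h\in H_*$ and put $\tilde h_t:=h(X_t)-\langle h,f_{\bar p}\rangle X_t^{(\bar p)}$. For $j\ge1$ we have $\mathcal P_{-j}\tilde h_0=\int h\,\mathcal P_{-j}\Xi_0\,dx$. Hence $\sum_j\|\mathcal P_{-j}\tilde h_0\|_2\le C\|h\|$.

Consider the seminorm $\limsup_nn^{-1/2}\|\sum_{t\le n}y_t\|_2$. In this seminorm, $(\tilde h_t)$ is a limit of centered sequences of the form $y_t=y(\varepsilon_t,\dots,\varepsilon_{t-M})$. To see this, keep finitely many projections, by (13). Then replace each by its conditional expectation given finitely many innovations. The errors are again martingale differences.

If $\bar p>p$, the same approximation holds for $(X_t^{(\bar p)})$ by truncating the coefficients at lag $M$. The covariances of the error tend to zero as $M\to\infty$ and are dominated by the summable sequence $\bar\gamma(t)^{\bar p}$.

So $(h(X_t))$ has such approximations, and a further truncation makes $y$ bounded. This gives the existence of $\Gamma$ and $\varkappa$, and the bound on $\Gamma$.

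*Step 3: condition (c) outside the critical case.* Put $W_n(I):=n^{-1/2}\sum_{s\in nI}\varepsilon_s$. For $k(2\beta-1)<1$, the rescaled coefficients of the multilinear form $Z_{n,k}$ converge in $L^2(\mathbb R^k)$ to the kernel of $Z_k$, as in [23]. Indeed, they converge almost everywhere by Potter's bounds, and their norms converge by Step 1.

Approximate that kernel by step functions on off-diagonal rectangles. Up to an arbitrarily small error in $L^2$, $Z_{n,k}$ is then a fixed polynomial in finitely many $W_n(I)$, and $Z_k$ is the same polynomial in the $W(I)$. It remains to prove joint asymptotic normality of the $W_n(I)$ and of sums $n^{-1/2}\sum_ty_t$ from Step 2. This is the central limit theorem for finitely dependent variables, and it yields the stated covariances.

*Step 4: the critical case.* Here $p\ge2$. Put $\sigma_n^2:=\mathbb EY_{n,p}^2\sim(nr_{n,p})^2$. The ratio $\sigma_n^2/n$ is slowly varying and tends to infinity.

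Let $Y_n^\circ$ be obtained from $Y_{n,p}$ by setting $\varepsilon_s=0$ for $s\le0$. Since $\sum_{s\le0}|a_{t-s}a_{t'-s}|\le(A_t+A_{t'})/2$, Karamata's theorem gives

$$
\|Y_{n,p}-Y_n^\circ\|_2^2\le\sum_{t\le n}A_t\sum_{|t|<n}\bar\gamma(t)^{p-1}=O(n^2\gamma(n)^p)=o(\sigma_n^2).
$$

Split $\{1,\dots,n\}$ into $L$ blocks of length $n'=\lfloor n/L\rfloor$ and a remainder. Up to $o(\sigma_n)$ in $L^2$, the sum $Y_{n,p}$ is a sum of $L$ independent copies of $Y_{n'}^\circ$, each depending only on the innovations of its own block. Also $L\sigma_{n'}^2\sim\sigma_n^2$. Both statements hold for fixed $L$, and hence for some $L=L_n\to\infty$ with $n'\to\infty$.

The sums in Step 3 decompose over the same blocks, up to negligible errors. Innovations with $s\le0$ are independent of all blocks. All normalized block sums have bounded fourth moments; for $Y_{n'}^\circ$ this is hypercontractivity of multilinear forms [18].

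Finally, $Y_{n'}^\circ$ is orthogonal to the innovations. Its coefficients are uniformly bounded because $p\ge2$, so its covariance with $\sum_{t\le n'}y_t$ is $O(n')=o(\sigma_{n'}\sqrt{n'})$. Lyapunov's theorem now gives joint asymptotic normality, with $Z_p$ independent of $(W,B)$. ∎

### 4.3. Non-degeneracy of the limit

**Lemma 4.7.** *If $h\in H$ and $\operatorname{Var}S_n(h)=o(n)$, then $h$ is almost everywhere equal to an affine function.*

*Proof.* We use test variables $\Psi=\prod_{j\in J}\psi_j(\varepsilon_{-j})$. Here $J\subset\mathbb N_0$ is finite, contains $0$, and has at least two elements. Each $\psi_j(\varepsilon_0)$ is centered, and $\psi_j$ is either the identity or a bounded complex function.

Put $\psi^*(v):=\mathbb E[\psi(\varepsilon_0)e^{iv\varepsilon_0}]$. For $t<0$ we have $\mathbb E[\Psi\mid X_t]=0$. For $t\ge0$,

$$
\Phi_{\Psi,t}(u):=\mathbb E[\Psi e^{iuX_t}]=\prod_{j\in J}\psi_j^*(a_{t+j}u)\prod_{i\notin t+J}\varphi(a_iu).
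$$

Since $\psi_j^*(0)=0$, Lemma 4.4 gives, for $r\le d$,

$$
|\Phi_{\Psi,t}^{(r)}(u)|\le Ce^{-c|u|^b}\prod_{j\in J}|a_{t+j}|. \tag{14}
$$

The constant depends on the functions $\psi_j$ but not on the positions $j$. The right-hand side is summable in $t$. Put $\Phi_\Psi:=\sum_{t\ge0}\Phi_{\Psi,t}$.

Define a continuous linear functional $\mathcal L$ on the Sobolev space $\mathbb H^d$ of order $d$ by $\mathcal L(\hat q):=\int hq\,dx$. Then $\mathcal L(\Phi_\Psi)=\sum_t\mathbb E[\Psi h(X_t)]$, and the series converges absolutely. Its value is the limit of $n^{-1}$ times the covariance of $S_n(h)$ with the sum of $n$ consecutive shifts of $\Psi$. That sum has variance $O(n)$. By the hypothesis and the Cauchy–Schwarz inequality,

$$
\mathcal L(\Phi_\Psi)=0\quad\text{for every test variable }\Psi. \tag{15}
$$

*Step 1: translation invariance.* Fix $k$, and apply (15) to

$$
\Psi_s:=\Psi\,a_s^{-k}\,\varepsilon_{-s-1}\cdots\varepsilon_{-s-k}
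$$

for large $s$. Regular variation gives $\sup_{t\ge0}|a_{t+s}|=O(a_s)$, and $a_{t+s}/a_s\to1$ for fixed $t$. Also $\mathrm{id}^*(v)=iv+O(v^2)$.

By (14), $\Phi_{\Psi_s}$ is bounded in $\mathbb H^d$ and converges pointwise and in $L^2$ to $(iu)^k\Phi_\Psi$. So it converges weakly in $\mathbb H^d$, and $\mathcal L((iu)^k\Phi_\Psi)=0$ for all $k$. Since $b>1$, the exponential series may be summed in $\mathbb H^d$. Thus

$$
\mathcal L(e^{iuy}\Phi_\Psi)=0,\qquad y\in\mathbb R. \tag{16}
$$

Integrating over $y$ gives $\mathcal L(\vartheta\Phi_\Psi)=0$ for all smooth compactly supported $\vartheta$. By approximation this holds for all compactly supported $\vartheta\in C^d$. Therefore the distribution $\mathcal L$ vanishes on the open set $\{\Phi_\Psi\ne0\}$.

*Step 2: these sets cover $\mathbb R\setminus\{0\}$.* Fix $u\ne0$. Suppose first that $\varphi(a_iu)\ne0$ for all $i$, so that $\hat f(u)\ne0$. Put $b_t:=\mathrm{id}^*(a_tu)/\varphi(a_tu)\sim iua_t$. For $\Psi=\varepsilon_0\varepsilon_{-s}$,

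$$
\Phi_\Psi(u)=\hat f(u)\sum_{t\ge0}b_tb_{t+s}\sim-u^2\hat f(u)\gamma(s),\qquad s\to\infty,
$$

because each fixed $t$ contributes only $O(a_s)=o(\gamma(s))$. So $\Phi_\Psi(u)\ne0$ for large $s$.

Suppose next that $\varphi(a_{i_0}u)=0$ for some $i_0$. Then $\Phi_{\Psi,t}(u)=0$ for all $t>i_0$ and all $\Psi$. Take $J:=\{j\le M:a_j\ne0\}$ with $M$ large. Then $\prod_{i\notin J}\varphi(a_iu)\ne0$. Moreover, for each $1\le t\le i_0$ there is $j\in J$ with $a_{t+j}\ne a_j$, because the sequence $a_0,a_t,a_{2t},\dots$ starts at one and tends to zero.

Distinct exponentials are linearly independent under the law of $\varepsilon_0$. So $\psi^*$ can be prescribed at finitely many points with $\psi$ bounded. Choose $\psi_j$ such that

- $\psi_j^*(0)=0$ and $\psi_j^*(a_ju)=1$;
- $\psi_j^*(a_{t+j}u)=0$ whenever $1\le t\le i_0$ and $a_{t+j}\ne a_j$.

Only the term $t=0$ remains in $\Phi_\Psi(u)$, and it is non-zero.

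*Step 3: conclusion.* The distribution $\mathcal L$ is supported at the origin, so $h$ is a polynomial. Suppose that its degree $k$ is at least two. Identity (16) says that $\sum_t\mathbb E[\Psi h(X_t+y)]=0$ for all $y$. Differentiate $k-2$ times and take $\Psi=\varepsilon_0\varepsilon_{-s}$. This gives $h^{(k)}\gamma(s)=0$, which is false for large $s$. ∎

*Proof of Theorem 4.2.* An affine function in $H_*$ is zero, since $p\ge1$. So (i) follows from Lemmas 4.6 and 4.7. Part (ii) follows from Lemma 4.6 and Theorem 3.5.

For (iii), let $\mathfrak G$ be the Gaussian space generated by $W$, $B$ and, in the critical case, $Z_p$. Let $\mathcal C_D$ be the sum of its Wiener chaoses of order at most $D$. We use two known facts:

- On $\mathcal C_D$, convergence in probability is equivalent to convergence in $L^2$, and $\mathcal C_D$ is closed under it [14, Theorem 6.12].
- Every non-constant element of $\mathcal C_D$ has a density [22].

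Assign degree $k$ to $Z_k$, except that $Z_p$ has degree one in the critical case. Assign degree $l$ to $J_l(u)$, which lies in $\mathcal C_l$ by the first fact. Let $D\ge1$ be the largest total degree of a term in (11). Then $T\in\mathcal C_D$, and it suffices to show that $T$ is not constant.

For $V\in\mathcal C_{D'}$ and $\omega\in\mathfrak G$, let $V^\sharp(\omega)$ be the coefficient of $z^{D'}$ in $\mathbb E[Ve^{z\omega-z^2\mathbb E\omega^2/2}]$. For a polynomial in finitely many Gaussian variables, this is its homogeneous part of degree $D'$, evaluated at their covariances with $\omega$. The operation is continuous in $L^2$. It is therefore multiplicative when degrees are added.

Take $h\in H_*$ and a bounded function $\psi$ with compact support in $(-\infty,-2)$. Put $\omega:=B(h)+W(\psi)$, adding $xZ_p$ with $x\in\mathbb R$ in the critical case. Regard $\Gamma$ as an operator on $H_*$. Then

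$$
J_l(u)^\sharp(\omega)=\langle u,(\Gamma h)^{\otimes l}\rangle,\qquad Z_k^\sharp(\omega)=\frac1{k!}\int_0^1y(v)^k\,dv,
$$

where

$$
y(v):=\varkappa(h)\frac{v^{1-\beta}}{1-\beta}+\int(v-u)^{-\beta}\psi(u)\,du.
$$

In the critical case the formula for $k=p$ is replaced by $Z_p^\sharp(\omega)=x$. The formula for $J_l$ is clear on tensor powers and extends by continuity.

Fix $h$. As $\psi$ varies, the functions $y$ are dense in $C[0,1]$. Indeed, suppose that a finite signed measure on $[0,1]$ annihilates $(v+s)^{-\beta}$ for all $s>2$. Expanding in $v/s$ shows that all its moments vanish, so it is zero.

The map $y\mapsto(\int_0^1y^k\,dv)_{k\le p}$ has a surjective derivative at $y(v)=v$. Hence the vectors $(Z_k^\sharp(\omega))_{k\le p}$ are dense in a non-empty open subset of $\mathbb R^p$.

If $T$ were constant, we would have, for all these $\omega$,

$$
0=T^\sharp(\omega)=\sum w_{\alpha,l}\,C_{\alpha,l}\,\langle g_{\alpha,l},(\Gamma h)^{\otimes l}\rangle\prod_kZ_k^\sharp(\omega)^{\alpha_k},
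$$

where the sum is over the leading pairs of total degree $D$. Each $\alpha$ occurs at most once. So $\langle g_{\alpha,l},(\Gamma h)^{\otimes l}\rangle=0$ for every such pair and every $h$.

By (i), the self-adjoint operator $\Gamma$ is injective, and so it has dense range. Since $g_{\alpha,l}\in H_*^{\odot l}$, polarization gives $g_{\alpha,l}=0$. This contradicts $(\alpha,l)\in\mathcal J$ and proves (iii).

Part (iv) follows from Remark 3.6 and the same argument, because a pair $(\alpha,l)$ cannot be leading for two values of $j$. ∎

### 4.4. Examples

In the first two examples the innovations are symmetric, $\lambda>\frac32$, and $r_n:=r_{n,1}$.

**Example 4.8 (Triples test).** The test for symmetry of Randles et al. [20] uses the discontinuous kernel

$$
g(x_1,x_2,x_3)=\operatorname{sgn}(x_1+x_2-2x_3)+\operatorname{sgn}(x_1+x_3-2x_2)+\operatorname{sgn}(x_2+x_3-2x_1).
$$

Let $X_1',X_2',X_3'$ be independent with law $F$, and let $\varrho$ be the density of $X_1'+X_2'-2X_3'$. Assume that $\varrho''(0)\ne0$, which holds for instance if $\varphi\ge0$.

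The $g_{\alpha,0}$ are partial derivatives at zero of $\mathbb Eg(X_1'+y_1,X_2'+y_2,X_3'+y_3)$. Those of order one and two vanish. The derivatives of orders $(3,0,0)$, $(2,1,0)$ and $(1,1,1)$ are $-12\varrho''(0)$, $6\varrho''(0)$ and $-12\varrho''(0)$. For $\beta<\frac23$ we obtain

$$
r_n^{-3}U_n(g)\xrightarrow{\ d\ }-12\varrho''(0)\,(3Z_3-3Z_1Z_2+Z_1^3).
$$

For $\beta>\frac23$ we obtain instead $\sqrt n\,U_n(g)\xrightarrow{d}3B(g_{0,1})$, and this normal limit has positive variance.

**Example 4.9 (Two kernels of Beutner and Zähle).** (i) Let $h(x):=|x|-\mathbb E|X_0|$, and let $g$ be the symmetrization of $x_1h(x_2)$. Example 4.8 of [2] gives the scale $r_n^3$ for $\beta<\frac23$. For $\beta>\frac34$, Table 1 gives a limit of mixed type:

$$
n^\beta\ell(n)^{-1}U_n(g)\xrightarrow{\ d\ }Z_1B(h).
$$

(ii) For $g(x_1,x_2)=\frac12(|x_1+x_2|-|x_1-x_2|)$ we have $g_{0,1}=0$ and $\iint g(x_1,x_2)f'(x_1)f'(x_2)\,dx_1dx_2=2\int f^2$. Hence

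$$
r_n^{-2}V_n(g)\xrightarrow{\ d\ }2Z_1^2\int f^2.
$$

This differs from the scale $r_n^4$ stated in Example 4.9 of [2]. The reason is a sign: the mixed derivative of $g$ is the sum of the measures on the two diagonals, while their difference is used there.

**Example 4.10 (Gaussian sequences).** If the innovations are Gaussian, Theorem 4.2 holds with $\nu=F$. So Hoeffding's condition $g\in L^2(F^m)$ alone suffices.

To see this, note that $f_k=\partial^kf/f$ is now a Hermite polynomial with $\|f_k\|^2=k!\,\gamma(0)^{-k}$. Mehler's formula gives

$$
\frac{q_t}f=\sum_{k\ge0}\frac{\mathrm{He}_k(X_t-\varepsilon_t;\gamma(0)-1)}{k!}\,f_k.
$$

The part with $k>p$, summed over $t\le n$, has mean square

$$
\sum_{k>p}\gamma(0)^{-k}\sum_{s,t\le n}\operatorname{Cov}(X_s-\varepsilon_s,X_t-\varepsilon_t)^k=O(n).
$$

The finitely many other components in (10) are obtained by testing against polynomials. They are controlled by Lemma 4.6 with $\lambda$ large. The last term in (10) tends to zero for $K=2$, because $(\rho_n-2)_+\le|\rho_n-1|^j$ for every $j\ge1$.

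Condition (c) of Assumption 3.4 holds with $H_0$ the polynomials in $H_*$. Finally, $\Gamma$ is bounded and diagonal in the Hermite basis, and its entries are positive by Lemma 4.7. The proof of Theorem 4.2(iii) therefore applies unchanged.

**Example 4.11 (Lattice innovations).** Assumption 4.1(c) cannot be omitted, even for $m=1$. Let $\varepsilon_t=\pm1$ with equal probabilities. For rapidly increasing integers $n_k$, put

$$
u_k:=2\pi\,2^{n_k},\qquad j_k:=\lfloor(2^{n_k}/k)^{1/\beta}\rfloor,\qquad j_0:=0.
$$

For $j_{k-1}<j\le j_k$, let $a_j$ be $j^{-\beta}$ rounded down to a multiple of $2^{-n_k}$. Then $a_j\sim j^{-\beta}$, and $u_ka_j\in2\pi\mathbb Z$ for $j\le j_k$. Also $a_{j_k}=j_k^{-\beta}+O(j_k^{-\beta-1})$. If $n_k$ grows fast enough, it follows that

$$
u_k^2\sum_{j>j_k}(a_j-a_{j-1})^2\le Ck^2/j_k,\qquad\text{and so}\qquad\mathbb E|e^{iu_kX_t}-e^{iu_kX_0}|\le Ctk\,j_k^{-1/2}.
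$$

For $n=\lfloor j_k^{1/4}\rfloor$, the modulus of $n^{-1}\sum_{t\le n}e^{iu_kX_t}$ thus tends to one in probability. On the other hand, $\mathbb Ee^{iu_kX_0}=\prod_j\cos(u_ka_j)\to0$.

Apply the Banach–Steinhaus theorem to linear maps from $C_b(\mathbb R)$ into the random variables with the topology of convergence in probability. It yields a bounded continuous $h$ for which not even $(\log n)(U_n(h)-\theta)$ is bounded in probability.

## References

[1] Bai, S. and Taqqu, M.S. (2016). The universality of homogeneous polynomial forms and critical limits. *J. Theoret. Probab.* **29** 1710–1727.

[2] Beutner, E. and Zähle, H. (2014). Continuous mapping approach to the asymptotics of U- and V-statistics. *Bernoulli* **20** 846–877.

[3] de Bernardini, D.F., Gallesco, C. and Popov, S. (2018). On uniform closeness of local times of Markov chains and i.i.d. sequences. *Stochastic Process. Appl.* **128** 3221–3252.

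[4] Dehling, H., Rooch, A. and Wendler, M. (2017). Two-sample U-statistic processes for long-range dependent data. *Statistics* **51** 84–104.

[5] Dehling, H. and Taqqu, M.S. (1989). The empirical process of some long-range dependent sequences with an application to U-statistics. *Ann. Statist.* **17** 1767–1783.

[6] Dehling, H. and Taqqu, M.S. (1991). Bivariate symmetric statistics of long-range dependent observations. *J. Statist. Plann. Inference* **28** 153–165.

[7] Denker, M. and Gordin, M. (2014). Limit theorems for von Mises statistics of a measure preserving transformation. *Probab. Theory Related Fields* **160** 1–45.

[8] Dynkin, E.B. and Mandelbaum, A. (1983). Symmetric statistics, Poisson point processes, and multiple Wiener integrals. *Ann. Statist.* **11** 739–745.

[9] Hannan, E.J. (1979). The central limit theorem for time series regression. *Stochastic Process. Appl.* **9** 281–289.

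[10] Ho, H.-C. and Hsing, T. (1997). Limit theorems for functionals of moving averages. *Ann. Probab.* **25** 1636–1669.

[11] Ho, H.-C. and Hsing, T. (2003). A decomposition for generalized U-statistics of long-memory linear processes. In *Theory and Applications of Long-Range Dependence*. Birkhäuser.

[12] Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19** 293–325.

[13] Hsing, T. and Wu, W.B. (2004). On weighted U-statistics for stationary processes. *Ann. Probab.* **32** 1600–1631.

[14] Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

[15] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[16] Leucht, A. (2012). Degenerate U- and V-statistics under weak dependence: Asymptotic theory and bootstrap consistency. *Bernoulli* **18** 552–585.

[17] Lévy-Leduc, C., Boistard, H., Moulines, E., Taqqu, M.S. and Reisen, V.A. (2011). Asymptotic properties of U-processes under long-range dependence. *Ann. Statist.* **39** 1399–1426.

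[18] Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: Invariance and optimality. *Ann. of Math.* **171** 295–341.

[19] Popov, S. and Teixeira, A. (2015). Soft local times and decoupling of random interlacements. *J. Eur. Math. Soc.* **17** 2545–2593.

[20] Randles, R.H., Fligner, M.A., Policello, G.E. and Wolfe, D.A. (1980). An asymptotically distribution-free test for symmetry versus asymmetry. *J. Amer. Statist. Assoc.* **75** 168–172.

[21] Rubin, H. and Vitale, R.A. (1980). Asymptotic distribution of symmetric statistics. *Ann. Statist.* **8** 165–170.

[22] Shigekawa, I. (1980). Derivatives of Wiener functionals and absolute continuity of induced measures. *J. Math. Kyoto Univ.* **20** 263–289.

[23] Surgailis, D. (1982). Zones of attraction of self-similar multiple integrals. *Lithuanian Math. J.* **22** 327–340.

[24] von Mises, R. (1947). On the asymptotic distribution of differentiable statistical functions. *Ann. Math. Statist.* **18** 309–348.

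[25] Wu, W.B. (2003). Empirical processes of long-memory sequences. *Bernoulli* **9** 809–831.
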